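\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{On the ray potentials of the heat conduction equation that are
B\"acklund transforms of decaying ones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which ray potentials of the heat operator are generated from a
decaying potential by finitely many regular B\"acklund transformations. They are
exactly those with reflectionless ray profiles, whatever the number and positions
of the solitons and the size of the localized part. The background can be taken
square integrable if and only if the solitons obey a counting rule. Every rapidly
decaying perturbation of a regular multisoliton potential obeys it.
\end{abstract}

\section{Introduction}

This paper concerns the heat operator and its dual,
\begin{equation}
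L_u=-\partial_{x_2}+\partial^2-u(x),\qquad
L^d_u=\partial_{x_2}+\partial^2-u(x),\qquad \partial=\partial_{x_1},
\end{equation}
with a smooth real potential that fails to decay along finitely many rays of the
plane $x=(x_1,x_2)$. We call $u$ a \emph{ray potential} if
\begin{equation}\label{ray}
u(x)=\sum_{n=1}^N u_{n,\pm}(x_1+2\mu_nx_2)+O(|x|^{-\infty})
\qquad\text{for }\pm x_2\ge0,
\end{equation}
where the $\mu_n$ are distinct real numbers and the profiles $u_{n,\pm}$ are real
Schwartz functions, possibly zero. The symbol $O(|x|^{-\infty})$ and the words
``rapidly decaying'' refer to a function that decays faster than any power
together with all its derivatives. Ray potentials are natural data for the KPII
equation
\begin{equation}
(u_t-6uu_{x_1}+u_{x_1x_1x_1})_{x_1}=-3u_{x_2x_2},
\end{equation}
whose spectral operator is $L_u$. They include perturbed line solitons and
configurations of half-line solitons such as the V-shapes of \cite{KOT}.

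For rapidly decaying potentials the scattering theory of $L_u$ was developed in
\cite{ABF,Wick}; see \cite{Chen} for large data. Solitons can be added to such a
potential by B\"acklund transformations \cite{MS}. Prinari \cite{Prinari} carried
this out for one and two binary transformations. She found regularity conditions,
the rays and the Jost solutions, and proposed these potentials as a tractable
subclass of the ray potentials. The construction was extended to any number of
solitons in \cite{BPPP1,BPPP2}. On the zero background the regular solutions and
their rays were classified in \cite{CK,KW}.

All these constructions start from the background. Potentials given in advance,
such as a soliton plus a decaying function, have been treated by a separate
spectral theory \cite{BPPP3,VA,Wu}. On the question of which of them B\"acklund
transformations reach, the closest result we know is due to Pompili
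\cite{Pompili}. He proved, at low regularity, that the range of the map adding one
line soliton meets a small ball of a weighted space in a manifold of codimension
one. Here we answer the question for the whole class (\ref{ray}), with no
smallness or genericity assumption.

If $f>0$ solves $L_uf=0$ or $L_u^df=0$, we call
\begin{equation}
u\longrightarrow u-2\partial^2\log f
\end{equation}
the direct or, respectively, the inverse transformation generated by $f$. Each is
undone by the transformation of the other kind generated by $1/f$, and a binary
transformation consists of one of each kind. A transformation is \emph{regular}
if $\partial\log f$ lies in $C_b^\infty$, the space of functions bounded on the
plane together with all derivatives. Two potentials are \emph{equivalent} if they
are joined by finitely many regular transformations.

A ray potential is \emph{solitonic} if all operators $-d^2/d\xi^2+u_{n,\pm}(\xi)$
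are reflectionless. Each eigenvalue $-\lambda^2$, $\lambda>0$, of such an operator
describes a soliton at $x_2\to\pm\infty$, to which we attach the interval
$[\alpha,\beta]=[\mu_n-\lambda,\mu_n+\lambda]$. Let $N_\pm$ be the number of
solitons at $x_2\to\pm\infty$, and let $\nu_\pm(\kappa)$ be the number of their
intervals that contain $\kappa$. Disregarding the endpoints, we put
\begin{equation}
\nu(\kappa)=\nu_+(\kappa)-\nu_-(\kappa).
\end{equation}

In Sec.~2 we estimate Wronskians of solutions in a half-plane. We use the
Karlin--McGregor formula \cite{KM} and integrals over interlacing points, whose
relation to Darboux transformations is known from \cite{OW,QR}. In Sec.~3 we
remove the solitons from each half-plane separately, and then reorder the
resulting chain by binary transformations. In Sec.~4 we prove the main result,
Theorem~\ref{main}. A ray potential is equivalent to a decaying potential $u_0$ if
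and only if it is solitonic, and then one can take $u_0=O(|x|^{-1}\log|x|)$. One
can take $u_0\in L^2$ if and only if, in addition, $\nu=0$. If $\nu\ne0$, no
background is $o(|x|^{-1})$, and the one we construct has a tail given explicitly
by $\nu$. Thus the method of \cite{Prinari} produces every solitonic ray
potential, once slowly decaying backgrounds are admitted.

\section{On Wronskians of solutions}

Let $U_0\to U_1\to\dots\to U_m$ be a chain of direct transformations generated by
$f_1,\dots,f_m$, and put $p_k=\partial\log f_k$. Then
\begin{gather}
U_k=U_{k-1}-2\partial p_k,\qquad
\partial_{x_2}\log f_k=\partial p_k+p_k^2-U_{k-1},\label{ric}\\
L_{U_k}(\partial-p_k)=(\partial-p_k)L_{U_{k-1}}.\label{int}
\end{gather}
In this section we work in the half-plane $x_2\ge0$. We assume that $v=U_0$ is
rapidly decaying there, and that the $p_k$ and their derivatives are bounded on
every strip $0\le x_2\le Y$.

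By (\ref{int}), $L_v$ preserves the kernel of
$P=(\partial-p_m)\cdots(\partial-p_1)$. Solving a linear system of ordinary
differential equations in $x_2$, we can therefore extend any solution of $P\phi=0$
on the line $x_2=0$ to a solution of $P\phi=L_v\phi=0$. On every strip, $\phi$ and
its derivatives grow at most exponentially. Let $\phi_1,\dots,\phi_m$ be the
extensions of
\begin{equation}\label{basis}
\phi_k=(\partial-p_1)^{-1}\cdots(\partial-p_{k-1})^{-1}f_k,\qquad
(\partial-p_j)^{-1}g=f_j\int\frac{g}{f_j}\,dx_1,
\end{equation}
with any choice of primitives. Their Wronskian $W$ equals $f_1\cdots f_m$ on
$x_2=0$ and never vanishes. By Abel's formula,
\begin{equation}\label{abel}
\partial\log W=p_1+\dots+p_m,\qquad U_m=v-2\partial^2\log W.
\end{equation}

Let $\Gamma=\{s\in\mathbb R^m:s_1<\dots<s_m\}$,
$V(s)=\prod_{i<j}(s_j-s_i)$ and $\Delta(s,x_2)=\det[\phi_k(s_j,x_2)]$. Dividing
the $j$th row by $f_1(s_j,0)$, subtracting consecutive rows and iterating, we
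obtain for $s\in\Gamma$
\begin{equation}\label{GT}
\Delta(s,0)=\int\prod_{k=1}^m
\frac{\prod_jf_k(s^k_j,0)}{\prod_jf_k(s^{k+1}_j,0)}\;ds^2\cdots ds^m .
\end{equation}
Here $s^1=s$, the vector $s^k$ has $m-k+1$ components, and the integral is over
the interlacing patterns $s^k_j<s^{k+1}_j<s^k_{j+1}$. In particular
$\Delta(s,0)>0$ on $\Gamma$. For $x_2>0$ put
\begin{equation}\label{W0}
W_0(x)=x_2^{-m^2/2}\int_\Gamma V(s)\,\Delta(s,0)\,
e^{-\sum_j(s_j-x_1)^2/4x_2}\,ds,
\end{equation}
and let $\langle\cdot\rangle_x$ be the mean with respect to the probability
density proportional to this integrand.

\begin{proposition}\label{p1}
The functions $\partial^j\log W$, $j\ge1$, are bounded in $x_2\ge0$. Moreover, if
$c\in\mathbb R$ and $X=s_1+\dots+s_m-c$, then
\begin{equation}\label{var}
(2x_2\,\partial\log W+mx_1-c)^2+\bigl|4x_2^2\,\partial^2\log W+2mx_2\bigr|
\le C\bigl(1+\langle X^2\rangle_x\bigr),
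\end{equation}
with $C$ independent of $x$ and $c$.
\end{proposition}
{\it Proof}. Put $\bar v=\sum_jv(s_j,x_2)$ and
$\mathcal H=\partial_{x_2}-\sum_j\partial_{s_j}^2+\bar v$, so that
$\mathcal H\Delta=0$. Let $B_j$ be the antisymmetric solution of the free heat
equation with initial value $(1+|X|)^j\Delta(s,0)$. On $\Gamma$ we have
$0<B_0\le B_1\le B_2$.

We use the following comparison. Let $Z$ be antisymmetric in $s$ and of at most
exponential growth. Suppose that on $\Gamma$ we have $|Z|\le B_j$ for $x_2=0$ and
$|\mathcal HZ|\le\gamma(x_2)B_j$, where $\gamma$ is integrable. The function
\[
B_j\exp\int_0^{x_2}\bigl(\gamma+\sup_s|\bar v|\bigr)\,dx_2'
\]
is then a supersolution for $\pm Z$, and $Z$ vanishes on the boundary of $\Gamma$.
The maximum principle gives $|Z|\le CB_j$. Using also the subsolution
$B_0\exp(-\int_0^{x_2}\sup_s|\bar v|)$, we get $C^{-1}B_0\le\Delta\le CB_0$.

Let $T=\sum_j\partial_{s_j}$. Translating all variables in (\ref{GT}) shows that
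$|T^j\Delta|\le C_j\Delta$ for $x_2=0$. Since
$\mathcal HT^j\Delta=-\sum_{i\ge1}\binom ji(T^i\bar v)T^{j-i}\Delta$, induction on
$j$ gives $|T^j\Delta|\le C_jB_0$ for all $x_2\ge0$.

The operator $G=2x_2T+X$ commutes with the free heat operator, so that
\[
\mathcal HG\Delta=-2x_2(T\bar v)\Delta,\qquad
\mathcal HG^2\Delta=-4x_2(T\bar v)G\Delta-4x_2^2(T^2\bar v)\Delta .
\]
As $v$ decays rapidly, the comparison gives $|G^j\Delta|\le CB_j$ for $j=1,2$,
uniformly in $c$.

Now divide by $V(s)$ and let $s\to(x_1,\dots,x_1)$. Put
$g=2x_2\partial+mx_1-c$. Up to positive constants depending only on $m$, the
limits of $T^j\Delta/V$, $G^j\Delta/V$ and $B_j/V$ are
\[
\partial^jW,\qquad g^jW,\qquad W_0\,\langle(1+|X|)^j\rangle_x .
\]
The first two hold because $TV=0$. The third follows from the heat kernel
$(4\pi x_2)^{-m/2}\det[e^{-(s_i-s_j')^2/4x_2}]$ of $\Gamma$. Hence
$|\partial^jW|\le C_jW$ for all $j$, and
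$|g^jW|\le CW\langle(1+|X|)^j\rangle_x$ for $j=1,2$. It remains to note that
\[
\frac{gW}{W}=2x_2\,\partial\log W+mx_1-c,\qquad
\frac{g^2W}{W}-\Bigl(\frac{gW}{W}\Bigr)^2=4x_2^2\,\partial^2\log W+2mx_2.
\quad\Box
\]

We say that the $k$th step has \emph{type} $(a_k,b_k)$ if
\begin{equation}\label{type}
\log f_k(x_1,0)=\omega_k(x_1)+O(\log(2+|x_1|)),\qquad
\omega_k(x_1)=\begin{cases}a_kx_1,&x_1\le0,\\ b_kx_1,&x_1\ge0.\end{cases}
\end{equation}
The step is \emph{rising} if $a_k<b_k$ and \emph{falling} if $a_k\ge b_k$. Its
interval is the one with endpoints $a_k$ and $b_k$. The next two propositions show
that falling steps create no solitons at $x_2\to+\infty$.

\begin{proposition}\label{p2}
Suppose that all steps are falling, and let $\kappa_k(x)$ be the point of
$[b_k,a_k]$ nearest to $-x_1/2x_2$. For every $K$, in the region $x_2\ge3$,
$|x_1|\le Kx_2$ we have
\[
\partial\log W=\sum_k\kappa_k(x)+O\Bigl(\sqrt{\frac{\log x_2}{x_2}}\Bigr),\qquad
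\partial^2\log W=O\Bigl(\frac{\log x_2}{x_2}\Bigr).
\]
\end{proposition}
{\it Proof}. The function $F_k(t)=\omega_k(t)-(t-x_1)^2/4x_2$ is concave. Its
maximum is attained at $t_k=x_1+2\kappa_kx_2$ and equals
\[
S_k(x)=\min_{b_k\le\kappa\le a_k}(\kappa x_1+\kappa^2x_2).
\]
Thus $S=\sum_kS_k$ is concave in $x_1$, and $\partial S=\sum_k\kappa_k$. We first
prove that in every region of the stated form
\begin{equation}\label{WS}
\log W_0=S+O(\log x_2).
\end{equation}

Insert (\ref{GT}) into (\ref{W0}). The Gaussian terms can be written as a
telescoping sum, so the integrand is $V(s^1)\exp(J+O(\log(2+|s^1|)))$ with
\[
J=\sum_{k=1}^m\Bigl[\sum_jF_k(s_j^k)-\sum_jF_k(s_j^{k+1})\Bigr].
\]
If $s_j^{k+1}\le t_k$, then $F_k(s_j^k)\le F_k(s_j^{k+1})$. Otherwise
$F_k(s_{j+1}^k)\le F_k(s_j^{k+1})$. This pairs off all points of $s^k$ but one, so
the $k$th bracket is at most $S_k$, and $J\le S$. For large $K'$ the region
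$|s^1|\ge K'x_2$ contributes $O(e^S)$, because $\Delta(s,0)\le Ce^{C|s|}$ and
$S=O(x_2)$. The remaining patterns fill a volume polynomial in $x_2$. This proves
the upper bound in (\ref{WS}).

For the lower bound, take the pattern in which $s^k$ is the increasing
rearrangement of $t_k,\dots,t_m$. It lies in the closure of the convex cone of
patterns, and $J=S$ there. Add to it a fixed closed ball contained in the open
cone. The resulting set lies in the cone. On it $V(s^1)$ is bounded below, and
$J=S+O(1)$ because $|t_k-x_1|\le Cx_2$. This proves (\ref{WS}).

Fix $x$ and choose $c=mx_1+2x_2\,\partial S(x)$. Completing the square in
(\ref{W0}), and then using (\ref{WS}) and the concavity of $S$, we find for
$|\varepsilon|\le1$
\[
\langle e^{\varepsilon X}\rangle_x
=e^{m\varepsilon^2x_2-2\varepsilon x_2\partial S(x)}\,
\frac{W_0(x_1+2\varepsilon x_2,x_2)}{W_0(x)}
\le x_2^{C}e^{m\varepsilon^2x_2}.
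\]
Take $\varepsilon=\pm(x_2^{-1}\log x_2)^{1/2}$. By Chebyshev's inequality, the
event $|\varepsilon X|\ge C'\log x_2+r$ has probability at most $e^{-r}$. Hence
$\langle X^2\rangle_x\le Cx_2\log x_2$, and (\ref{var}) gives both claims. $\Box$

\medskip
Outside these regions we use the following property of $P$.
\begin{itemize}
\item[(P)] On the line $x_2=0$, every nonzero solution of $P\phi=0$ has at each
end the form $e^{cx_1}(Q(x_1)+O(|x_1|^{-\infty}))$, where $c$ is real and $Q$ is a
nonzero polynomial, both depending on the end.
\end{itemize}

\begin{proposition}\label{p3}
Suppose that all steps are falling and that {\rm(P)} holds. Then
$\partial^2\log W=O(x_1^{-2})$ for $|x_1|\ge K(1+x_2)$, if $K$ is large enough.

Suppose also that $a_k=b_k$ for all $k$ and that $W(x_1,0)e^{-\sum b_kx_1}$ is
bounded. Then, for every $\rho>1/2$, the function $\partial^2\log W$ decays
rapidly outside the regions $|x_1+2b_kx_2|\le x_2^\rho$.
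\end{proposition}
{\it Proof}. Since $\omega_k(x_1)\le b_kx_1$, the function $f_k(x_1,0)$ is bounded
by a polynomial times $e^{b_kx_1}$. The operation $(\partial-p_j)^{-1}$ preserves
such a bound if we integrate from $-\infty$ when $b_k>a_j$, from $+\infty$ when
$b_k<b_j$, and from $0$ otherwise. With this choice in (\ref{basis}), the function
$h_k=e^{-b_kx_1-b_k^2x_2}\phi_k$ is polynomially bounded on $x_2=0$. By (P) so are
its derivatives, and
\[
h_k(x_1,0)=Q_k(x_1)+O(x_1^{-\infty}),\qquad x_1\to+\infty,
\]
with polynomials $Q_k$. Group the indices by the value of $b_k$. The $Q_k$ of one
group are linearly independent. Otherwise $W(x_1,0)e^{-\sum b_kx_1}$ would decay
rapidly at $+\infty$, contrary to $W=f_1\cdots f_m$ and (\ref{type}). After linear
combinations within the groups, their degrees are distinct in each group.

In the variables $\xi=x_1+2b_kx_2$ and $x_2$ we have
$\partial_{x_2}h_k=\partial_\xi^2h_k-vh_k$. Since $\sup_{x_1}|v|$ is integrable in
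$x_2$, the function $h_k$ is polynomially bounded in the half-plane, and so are
its derivatives. Hence $vh_k$ decays rapidly. Duhamel's formula and the Gaussian
decay of the heat kernel give
\begin{equation}\label{hk}
h_k=\widetilde Q_k(x)+O(|x|^{-\infty})\qquad\text{for }x_1+2b_kx_2\ge x_2^\rho .
\end{equation}
Here $\widetilde Q_k=\exp(x_2(\partial^2+2b_k\partial))Q_k$ is a polynomial of
total degree $\deg Q_k$. Where all the relations (\ref{hk}) hold, $W$ is a
constant multiple of $e^{\sum(b_kx_1+b_k^2x_2)}(R+O(|x|^{-\infty}))$, with
\[
R(x)=\prod_{k<l}(b_l-b_k+\partial_{s_l}-\partial_{s_k})
\prod_k\widetilde Q_k(s_k,x_2)\Big|_{s_1=\dots=s_m=x_1}.
\]
The total degree of $R$ is at most $d=\sum_k\deg Q_k-\#\{k<l:b_k=b_l\}$. The
coefficient of $x_1^d$ is nonzero, since monomials of distinct degrees have a
nonzero Wronskian. So $|R|\ge C^{-1}x_1^d$ for $x_1\ge K(1+x_2)$ with $K$ large,
and the first claim follows in this sector. The left sector is treated in the same
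way, with $a_k$ in place of $b_k$.

Under the additional assumptions the same groups of solutions serve for both ends,
and $d=0$ at both ends. Thus in each group, and at each end, the degrees are
$0,1,2,\dots$ without gaps. Outside the excluded regions we apply to each group
either (\ref{hk}) or its counterpart on the left. The resulting polynomial $R$
again has $d=0$, so it is a nonzero constant. This proves the second claim. $\Box$

\section{Chains of B\"acklund transformations}

We recall some facts about the operator $-d^2/d\xi^2+q$ with a real Schwartz
potential \cite{Crum,DT}. For $\operatorname{Re}\lambda>0$ the equation
\begin{equation}\label{chi}
\chi''+2\lambda\chi'=q\chi
\end{equation}
has a solution that tends rapidly to $1$ at $-\infty$ and to $A(\lambda)$ at
$+\infty$. The analytic function $A$ is the reciprocal of the transmission
coefficient. For real $s\to\infty$, the quantity $|A(is)|^2-1$ decays faster than
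any power. It vanishes identically if and only if $q$ is reflectionless. In that
case $A=\prod_j(\lambda-\lambda_j)/(\lambda+\lambda_j)$, where $-\lambda_j^2$ are
the eigenvalues, and $q=0$ if there are none.

If $\lambda$ is real, of either sign, and $-\lambda^2$ lies below the spectrum,
then (\ref{chi}) has a positive solution $\chi$ that tends rapidly to positive
limits at both ends. For reflectionless $q$, the potential $q-2(\log\chi)''$ is
reflectionless with the same eigenvalues. If $\psi>0$ is the ground state, then
$q-2(\log\psi)''$ is reflectionless and has lost exactly the lowest eigenvalue.

We also use the reflection $x\to-x$. It turns a chain of direct transformations
$U_0\to\dots\to U_M$ into the chain of direct transformations
$U_M(-x)\to\dots\to U_0(-x)$, generated by the functions $1/f_k(-x)$. A step of
type $(a,b)$ becomes a step of type $(b,a)$.

\begin{proposition}\label{p4}
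Let $u$ be a solitonic ray potential and $M=N_++N_-$. There is a chain of regular
direct transformations
\begin{equation}\label{chain}
v_+=U_0\to\dots\to U_{N_+}=u\to\dots\to U_M=v_-
\end{equation}
in which $v_\pm$ decays rapidly in the half-plane $\pm x_2\ge0$. The first $N_+$
steps have types $(\alpha,\beta)$, where $[\alpha,\beta]$ runs over the soliton
intervals at $x_2\to+\infty$. The last $N_-$ steps have types $(\beta,\alpha)$,
where $[\alpha,\beta]$ runs over those at $x_2\to-\infty$. The operators $P$ of
this chain and of its reflection satisfy {\rm(P)}.
\end{proposition}
{\it Proof}. Put $\xi_n=x_1+2\mu_nx_2$. Let $U$ be a smooth potential that equals
$\sum_nq_n(\xi_n)+O(|x|^{-\infty})$ in every half-plane $x_2\le Y$, with
reflectionless Schwartz profiles $q_n$, not all zero. We show how to remove one
soliton from $U$ while keeping this form.

Number the rays so that the lowest of all the eigenvalues, $-\lambda^2$, belongs
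to $q_1$. Let $\psi>0$ be its eigenfunction, and put $\alpha=\mu_1-\lambda$,
$\beta=\mu_1+\lambda$. For $n>1$ let $\gamma_n=\alpha$ if $\mu_n>\mu_1$, and
$\gamma_n=\beta$ otherwise. Then $|\gamma_n-\mu_n|>\lambda$. So (\ref{chi}) with
potential $q_n$ and parameter $\gamma_n-\mu_n$ has a positive solution $\chi_n$
with positive limits. Put $w_n=(\chi_n'/\chi_n)(\xi_n)$ and
\[
E=e^{\mu_1x_1+(\mu_1^2+\lambda^2)x_2}\,\psi(\xi_1)\prod_{n>1}\chi_n(\xi_n).
\]
Direct substitution gives
\[
r:=\frac{L_UE}{E}
=2\sum_{n>1}\Bigl(\mu_1+\frac{\psi'}{\psi}(\xi_1)-\gamma_n\Bigr)w_n
+2\sum_{1<n<l}w_nw_l-\Bigl(U-\sum_nq_n(\xi_n)\Bigr).
\]
As $x_2\to-\infty$ along the $n$th ray, $\xi_1$ tends to $+\infty$ if
$\mu_n>\mu_1$ and to $-\infty$ otherwise. In both cases $\mu_1+\psi'/\psi$ tends
rapidly to $\gamma_n$. Hence $r$ decays rapidly in every half-plane $x_2\le Y$.

The equation $L_U(Eh)=0$ reads $\mathcal Mh=rh$, where
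$\mathcal M=\partial_{x_2}-\partial^2-2(\partial\log E)\partial$ has coefficients
in $C_b^\infty$. Let $h_\tau$ solve it for $x_2\ge-\tau$, with initial value $1$.
By the maximum principle,
$|\log h_\tau|\le\int_{-\infty}^Y\sup_{x_1}|r|\,dx_2$ for $x_2\le Y$. Given
$j\ge1$, the function $\Lambda=(1+x_1^2)^{1/2}+K(Y-x_2)$ satisfies
$\mathcal M\Lambda^{-j}\ge\Lambda^{-j-1}$ in $x_2\le Y$ if $K$ is large. Since
$|rh_\tau|\le C\Lambda^{-j-1}$, we get $|h_\tau-1|\le C\Lambda^{-j}$ uniformly in
$\tau$. By interior parabolic estimates, a subsequence converges as
$\tau\to\infty$ to a solution $h>0$ on the plane, and $h-1$ decays rapidly in
every half-plane $x_2\le Y$.

The transformation generated by $f=Eh$ gives a potential of the same form as $U$,
with profiles $q_1-2(\log\psi)''$ and $q_n-2(\log\chi_n)''$. Only the soliton
$[\alpha,\beta]$ has disappeared. The step has type $(\beta,\alpha)$, and more
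precisely
\begin{equation}\label{sharp}
f(x_1,0)=e^{\omega(x_1)}\bigl(c_\pm+O(|x_1|^{-\infty})\bigr),\qquad
x_1\to\pm\infty,\quad c_\pm>0 .
\end{equation}
Starting from $u$, we reach $v_-$ after $N_-$ steps. The same construction for
$u(-x)$, reflected back, gives the first part of (\ref{chain}).

By construction, the $p_k$ and their derivatives are bounded on horizontal strips.
Apply Prop.~\ref{p1} to the initial segments of the chain and of its reflection.
By (\ref{abel}), all $\partial^jp_k$, $j\ge0$, are bounded on the plane. Then
(\ref{ric}) and $u\in C_b^\infty$ give $p_k\in C_b^\infty$, by induction on the
number of $x_2$-derivatives.

Finally, the asymptotic form in (P) is preserved under taking a primitive. By
(\ref{sharp}) it is also preserved under multiplication by $f_k^{\pm1}$. Solving
$P\phi=0$ one factor at a time proves (P). The same argument applies to the
reflected chain. $\Box$

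\subsection{Reordering by binary transformations}

In general $v_-$ still has solitons at $x_2\to+\infty$, and $v_+$ has solitons at
$x_2\to-\infty$. We look for a decaying potential on another chain with the same
ends.

\begin{proposition}\label{p5}
The potentials $v_+$ and $v_-$ are joined by a chain of $M$ regular direct
transformations, with the same operator $P$, in which all falling steps precede
all rising steps. Apart from endpoints, each $\kappa$ lies in exactly
$\max(-\nu(\kappa),0)$ falling intervals and $\max(\nu(\kappa),0)$ rising
intervals.
\end{proposition}
{\it Proof}. Suppose that a rising step $f_k$ of type $(a,b)$ is followed by a
falling step $f_{k+1}$ of type $(a',b')$. Put $w=f_{k+1}/f_k$. By (\ref{ric}),
$\log w$ is Lipschitz on the plane and
$\partial_{x_2}w=\partial((p_k+p_{k+1})w)$. The growth exponents of $w$ at
$x_1\to-\infty$ and $x_1\to+\infty$ are $a'-a$ and $b'-b$, and $a'-a>b'-b$. Hence
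the following integral converges:
\[
D=\int_{x_1}^{+\infty}w\,dx_1'\quad\text{if }b'<b,\qquad
D=\int_{-\infty}^{x_1}w\,dx_1'\quad\text{if }b'\ge b .
\]
Since $D\ge C^{-1}w$, the function $\sigma=\partial\log D$ is bounded. It
satisfies
\begin{equation}\label{sigma}
\partial\sigma=(p_{k+1}-p_k)\sigma-\sigma^2,\qquad
\partial_{x_2}\log D=(p_k+p_{k+1})\sigma,
\end{equation}
so $\sigma\in C_b^\infty$.

Replace $f_k$, $f_{k+1}$ and $U_k$ by
\[
f_kD,\qquad f_{k+1}/D,\qquad U_k-2\partial^2\log D .
\]
By (\ref{sigma}), the relations (\ref{ric}) remain true and the product
$(\partial-p_{k+1})(\partial-p_k)$ is unchanged. We obtain a regular chain with
the same ends. The change of $U_k$ is a binary transformation as in
\cite{Prinari}, with zero constant of integration. On each line it is the
classical refactorization of a disconjugate operator \cite{Trench}.

The new types are read off from the growth of $D$.
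\begin{itemize}
\item If $a'\le a$ or $b'\ge b$, they are $(a',b')$ and $(a,b)$. The two intervals
have disjoint interiors, and the steps change places.
\item If $a'>a$ and $b'<b$, they are $(a,b')$ and $(a',b)$. The new intervals have
disjoint interiors, since $\max(a,b')\le\min(a',b)$. A new rising interval lies in
$[a,b]$, and a new falling interval lies in $[b',a']$. The sum
$\sum_k(b_k-a_k)^2$ decreases by $2(a'-a)(b-b')>0$.
\end{itemize}
The moves only permute the $a_k$ and the $b_k$, so the second case occurs finitely
many times. The first case moves a rising step to the right. Hence the procedure
stops, and then all falling steps come first.

Both moves preserve the following property: whenever a falling step precedes a
rising one, their intervals have disjoint interiors. It holds trivially for
(\ref{chain}). So in the final chain no falling interval overlaps a rising one.
The moves also preserve $\sum_k(\theta(\kappa-a_k)-\theta(\kappa-b_k))$, where
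$\theta$ is the Heaviside function. This sum is the number of rising intervals
containing $\kappa$ minus the number of falling ones, and for (\ref{chain}) it
equals $\nu(\kappa)$. The last claim follows. $\Box$

\section{Any number of solitons on a decaying background}

\begin{theorem}\label{main}
Let $u$ be a ray potential.

{\rm(i)} $u$ is equivalent to a potential tending to zero at infinity if and only
if $u$ is solitonic.

{\rm(ii)} If $u$ is solitonic, it is obtained by at most $N_++2N_-$ regular
transformations from a potential $u_0$ with
\begin{equation}\label{decay}
|u_0(x)|\le C\,\frac{\log(2+|x|)}{1+|x|}.
\end{equation}
For any $\kappa'<\kappa''$, this potential satisfies, as $x_2\to\pm\infty$,
\begin{equation}\label{tail}
\int\limits_{\kappa'<-x_1/2x_2<\kappa''}\!\!\!u_0\,dx_1
=2\int_{\kappa'}^{\kappa''}\max(\mp\nu(\kappa),0)\,d\kappa
+O\Bigl(\sqrt{\frac{\log|x_2|}{|x_2|}}\Bigr).
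\end{equation}
If $\nu\ne0$, no potential equivalent to $u$ is $o(|x|^{-1})$.

{\rm(iii)} $u$ is equivalent to a potential in $L^2(\mathbb R^2)$ if and only if
$u$ is solitonic and $\nu=0$. In this case the potential $u_0$ of {\rm(ii)} lies
in $L^p$ for all $p>3/2$. For every $\rho>1/2$ it decays rapidly outside the
regions
\begin{equation}\label{wake}
x_2\ge0,\qquad|x_1+2\kappa x_2|\le x_2^\rho,
\end{equation}
where $\kappa$ runs over the endpoints of the soliton intervals.
\end{theorem}

We construct $u_0$ in Sec.~4.1 and prove the necessary conditions in Sec.~4.2.

\subsection{Properties of the background}

Let $m$ be the number of falling steps in the chain of Prop.~\ref{p5}, and let
$u_0$ be the potential reached after these steps. It is joined to $u$ through
$v_-$ by $M-m+N_-\le N_++2N_-$ regular transformations.

The kernel of the product of the first $m$ factors lies in the kernel of $P$, so
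this product satisfies (P). Hence Props.~\ref{p2} and \ref{p3} apply in
$x_2\ge0$ to
\[
u_0=v_+-2\partial^2\log W,
\]
where $W=1$ if $m=0$. Together they give (\ref{decay}) in this half-plane. By the
first formula of Prop.~\ref{p2}, the left side of (\ref{tail}) equals twice the
sum of the lengths of $[b_k,a_k]\cap[\kappa',\kappa'']$, $k\le m$, up to the
stated error. By Prop.~\ref{p5} this is (\ref{tail}) for $x_2\to+\infty$.

Under reflection, the $M-m$ rising steps become falling steps from $v_-(-x)$ to
$u_0(-x)$, with the same intervals. The same argument therefore proves
(\ref{decay}) and (\ref{tail}) in $x_2\le0$.

Now let $\nu=0$. Then all intervals in Prop.~\ref{p5} are points, so $m=M$ and
$u_0=v_-$. The product $f_1\cdots f_M$ is unchanged by the reordering, so
(\ref{sharp}) shows that $W(x_1,0)e^{-\sum b_kx_1}$ is bounded. The second part of
Prop.~\ref{p3} gives rapid decay outside (\ref{wake}). By (\ref{decay}), $|u_0|^p$
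is integrable over (\ref{wake}) when $p>1+\rho$. This proves the existence
statements of the theorem.

When $\nu=0$, the same argument applies to the whole reflected chain and shows that
$v_+\in L^p$ for all $p>3/2$. The first $N_+$ steps of (\ref{chain}) then give
\begin{equation}\label{wr}
u=v_+-2\partial^2\log W(\phi_1,\dots,\phi_{N_+}),\qquad L_{v_+}\phi_k=0,
\end{equation}
with a positive Wronskian.

For the regular multisoliton potentials classified in \cite{CK}, the asymptotic
solitons are labelled by a permutation $\pi$ of the spectral parameters
$\kappa_i$. The intervals are $[\kappa_i,\kappa_{\pi(i)}]$ with $\pi(i)>i$ at one
end, and $[\kappa_{\pi(i)},\kappa_i]$ with $\pi(i)<i$ at the other. Hence
\[
\pm\nu=\sum_i\bigl(\theta(\kappa-\kappa_i)-\theta(\kappa-\kappa_{\pi(i)})\bigr)=0.
\]
So every real Schwartz perturbation of such a potential, of any size, has the form
(\ref{wr}). This remains true if each ray is shifted independently of the others.
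There is no conflict with the codimension one condition of \cite{Pompili}, since
$v_+$ is not required to lie in the spaces of backgrounds used there.

The simplest case with $\nu\ne0$ is a single half-line soliton $[\alpha,\beta]$ at
$x_2\to-\infty$. By (\ref{tail}), its background equals $1/x_2$ on average in the
sector $\alpha<-x_1/2x_2<\beta$ of the opposite half-plane.

\subsection{Darboux transform and necessary conditions}

Consider any chain of regular transformations from $u$ to a potential $u_0$,
generated by functions $f_j$. Put $\epsilon_j=1$ for a direct step and
$\epsilon_j=-1$ for an inverse step, and let $p_j=\epsilon_j\partial\log f_j$. If
$\operatorname{Re}\kappa>\sup|p_j|$, the operator $\partial+\kappa-p_j$ is
invertible on $C_b^\infty$, with inverse
\[
g\longmapsto\int_{-\infty}^{x_1}
\exp\Bigl(-\int_{t}^{x_1}(\kappa-p_j(t',x_2))\,dt'\Bigr)g(t,x_2)\,dt .
\]
Let $\mathcal D_\kappa$ be the product of the operators
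$(1+\kappa^{-1}(\partial-p_j))^{\epsilon_j}$, with the first step on the right,
and put $L_u^\kappa=L_u+2\kappa\partial$. Conjugating (\ref{int}) by
$e^{\kappa x_1+\kappa^2x_2}$ gives
\begin{equation}\label{D}
L^\kappa_{u_0}\mathcal D_\kappa=\mathcal D_\kappa L_u^\kappa
\qquad\text{on }C_b^\infty .
\end{equation}
The kernels of the inverse factors decay exponentially. So $\mathcal D_\kappa$
passes to limits of translates. Also, if $g\in C_b^\infty$ decays rapidly in a
cone, then $\mathcal D_\kappa g$ decays rapidly in every strictly smaller cone.

\begin{proposition}\label{p6}
If $u_0$ tends to zero at infinity, then $u$ is solitonic.
\end{proposition}
{\it Proof}. Translate the chain to infinity along a ray with profile $q$ and
parameter $\mu$. Since $p_j\in C_b^\infty$, a subsequence converges locally, with
all derivatives, to a chain from $q(x_1+2\mu x_2)$ to $0$. Take $\kappa$ real and
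large, and let $\chi$ be the solution of (\ref{chi}) with $\lambda=\kappa-\mu$ and
limits $1$ and $A(\lambda)$. By (\ref{D}) for the limit chain,
$\mathcal D_\kappa[\chi(x_1+2\mu x_2)]$ is a bounded solution of $L_0^\kappa g=0$
on the whole plane. It is therefore a constant $c(\kappa)$, and $c(\kappa)\ne0$
because $\mathcal D_\kappa$ is injective.

Now translate the limit chain to $x_1\to-\infty$ and to $x_1\to+\infty$. We obtain
two chains starting from the zero potential, for which respectively
\[
\mathcal D_\kappa1=c(\kappa),\qquad
\mathcal D_\kappa1=c(\kappa)/A(\kappa-\mu).
\]
These identities survive any further limit of translates. In each chain, $p_1$ is
a bounded solution of
$\partial_{x_2}p_1=\epsilon_1\partial^2p_1+2p_1\partial p_1$ on the plane. Pass to
a limit of translates in which $p_1$ attains its supremum. By the strong maximum
principle and uniqueness for the Cauchy problem, $p_1$ is then constant. So the
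next potential is also zero, and we can repeat the argument with $p_2$, and so on.

In the end all $p_j$ are constants independent of $\kappa$, and
$\mathcal D_\kappa1$ is rational in $\kappa$. Hence $A$ is a real rational
function. The rational function $A(\lambda)A(-\lambda)-1$ decays faster than any
power on the imaginary axis, so it vanishes. Thus $q$ is reflectionless. $\Box$

\begin{proposition}\label{p7}
If $u$ is solitonic and
\begin{equation}\label{small}
\lim_{R\to\infty}\frac1R\int_{R<|x|<2R}|u_0|\,dx=0,
\end{equation}
then $\nu=0$.
\end{proposition}
{\it Proof}. Take $\kappa=(1+i)t$ with $t$ large. Let $\chi_{n,\pm}$ be the
solution of (\ref{chi}) with $q=u_{n,\pm}$ and $\lambda=\kappa-\mu_n$ that tends
to $1$ at $-\infty$. Put
\[
\chi_\pm(x)=\prod_n\chi_{n,\pm}(x_1+2\mu_nx_2),\qquad
A_\pm=\prod\frac{\kappa-\beta}{\kappa-\alpha},
\]
the second product being over the solitons at $x_2\to\pm\infty$. From (\ref{chi}),
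$\chi_\pm=1+O(1/t)$ uniformly, with all derivatives. Each factor of
$\mathcal D_\kappa$ preserves this property. So we can fix $t$ so large that
$|\mathcal D_\kappa\chi_\pm-1|\le1/2$.

Choose $\eta>0$ so that the two sectors $|x_2|\le2\eta|x_1|$ contain no ray
direction. In the left sector $\chi_\pm-1$ decays rapidly, and in the right sector
$\chi_\pm-A_\pm$ does. By (\ref{ray}), $L_u^\kappa\chi_\pm$ decays rapidly for
$\pm x_2\ge-2\eta|x_1|$. By (\ref{D}), $L_{u_0}^\kappa\mathcal D_\kappa\chi_\pm$
decays rapidly in the cone $\Omega_\pm=\{\pm x_2>-\eta|x_1|\}$.

Let $H_\pm$ be weak-$*$ limits of $(\mathcal D_\kappa\chi_\pm)(Rx)$ along a common
sequence $R\to\infty$. Condition (\ref{small}) says that $Ru_0(Rx)\to0$ in $L^1$
on compact sets not containing the origin. Passing to the limit in the equation,
we obtain
\[
(-\partial_{x_2}+2\kappa\partial)H_\pm=0\quad\text{in }\Omega_\pm,\qquad
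|H_\pm-1|\le1/2 .
\]
So $H_\pm$ is holomorphic in $z=x_1+2\kappa x_2$ on $\Omega_\pm$. The set
$\Omega_+\cap\Omega_-$ consists of two sectors. In the left one $H_+=H_-$, and in
the right one $H_+/A_+=H_-/A_-$.

The logarithmic derivatives $H_\pm'/H_\pm$ thus define one holomorphic function on
$z\ne0$. By Cauchy's estimate it is bounded by $C/|z|$, so it equals $c/z$. Since
$\log H_+$ is bounded, $c=0$. Hence $H_+$ and $H_-$ are the same nonzero constant,
and $A_+=A_-$. This holds for all large $t$, so the rational function
\[
\frac{A_+}{A_-}=\exp\int\frac{\nu(s)}{s-\kappa}\,ds
\]
is identically $1$. Therefore $\nu=0$. $\Box$

\medskip
Prop.~\ref{p6} completes the proof of (i). A potential that is $o(|x|^{-1})$
satisfies (\ref{small}), so Prop.~\ref{p7} completes (ii). A potential in
$L^2\cap C_b^\infty$ tends to zero at infinity, and it satisfies (\ref{small}) by
the Cauchy--Schwarz inequality. The two propositions therefore complete (iii), and
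Theorem~\ref{main} is proved.

For $\nu\ne0$ the rate (\ref{decay}) is optimal up to the logarithm. We have not
determined whether the logarithm, or the exponent $3/2$ in (iii), can be improved
by another choice of chain. All statements concern the operator at a fixed time,
and the KPII evolution of the background is not studied here.

\begin{thebibliography}{99}

\bibitem{KOT} Y.~Kodama, M.~Oikawa and H.~Tsuji, {\it J. Phys. A} {\bf 42},
312001 (2009).

\bibitem{ABF} M.~J.~Ablowitz, D.~Bar Yaacov and A.~S.~Fokas, {\it Stud. Appl.
Math.} {\bf 69}, 135 (1983).

\bibitem{Wick} M.~V.~Wickerhauser, {\it Commun. Math. Phys.} {\bf 108}, 67 (1987).

\bibitem{Chen} X.~Chen, {\em Scattering for the KP-II equation},
arXiv:2610.13753.

\bibitem{MS} V.~B.~Matveev and M.~A.~Salle, {\em Darboux Transformations and
Solitons}, Springer, Berlin (1991).

\bibitem{Prinari} B.~Prinari, {\em On some nondecaying potentials and related Jost
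solutions for the heat conduction equation}, arXiv:nlin/0004017.

\bibitem{BPPP1} M.~Boiti, F.~Pempinelli, A.~K.~Pogrebkov and B.~Prinari,
{\it Inverse Problems} {\bf 17}, 937 (2001).

\bibitem{BPPP2} M.~Boiti, F.~Pempinelli, A.~K.~Pogrebkov and B.~Prinari,
{\em Building extended resolvent of heat operator via twisting transformations},
arXiv:0901.3857.

\bibitem{CK} S.~Chakravarty and Y.~Kodama, {\em Classification of the line-soliton
solutions of KPII}, arXiv:0710.1456.

\bibitem{KW} Y.~Kodama and L.~Williams, {\em The Deodhar decomposition of the
Grassmannian and the regularity of KP solitons}, arXiv:1204.6446.

\bibitem{BPPP3} M.~Boiti, F.~Pempinelli, A.~K.~Pogrebkov and B.~Prinari,
{\em Inverse scattering theory for the perturbed 1-soliton potential of the heat
equation}, arXiv:nlin/0106031.

\bibitem{VA} J.~Villarroel and M.~J.~Ablowitz, {\it Nonlinearity} {\bf 17}, 1843
(2004).

\bibitem{Wu} D.~Wu, {\it Nonlinearity} {\bf 38}, 015014 (2025).

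\bibitem{Pompili} L.~Pompili, {\em On the B\"acklund transform and the stability
of the line soliton of the KP-II equation on $\mathbb R^2$}, arXiv:2412.12530.

\bibitem{KM} S.~Karlin and J.~McGregor, {\it Pacific J. Math.} {\bf 9}, 1141
(1959).

\bibitem{OW} N.~O'Connell and J.~Warren, {\em A multi-layer extension of the
stochastic heat equation}, arXiv:1104.3509.

\bibitem{QR} J.~Quastel and C.~A.~Rodriguez, {\em Airy path integral
representation for the Kadomtsev--Petviashvili equation}, arXiv:2611.31500.

\bibitem{Crum} M.~M.~Crum, {\it Quart. J. Math. Oxford} {\bf 6}, 121 (1955).

\bibitem{DT} P.~Deift and E.~Trubowitz, {\it Commun. Pure Appl. Math.} {\bf 32},
121 (1979).

\bibitem{Trench} W.~F.~Trench, {\it Trans. Amer. Math. Soc.} {\bf 189}, 319
(1974).

\end{thebibliography}
\end{document}
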